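\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}

\newcommand{\Nmono}{N_{\mathrm{mono}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ramsey multiplicity of odd cycles without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey multiplicity $M(H,n)$ is the least number of monochromatic copies of a graph $H$ that a red/blue edge-coloring of $K_n$ can have. Conlon, Fox, Sudakov and Wei (2022) conjectured that $M(C_k,2k-1)=(k-1)!/2$ for all large odd $k$. Huang, Lu, Yang and Chen (2026) proved this, and found $M(C_k,2k-1+\ell)$ and all extremal colorings for each fixed $\ell$, by means of the regularity lemma, an analysis of weighted cluster graphs and the BEST theorem. In this paper, we give a short and self-contained proof of their theorem that uses none of these tools. It counts cycles by repeatedly deleting short random walks and following a single parameter, the average degree of the graph that remains. The proof covers all $0\le\ell\le k/10^5$ at once.
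\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $H$ and a red/blue edge-coloring $\chi$ of $K_n$, write $\Nmono(H,\chi)$ for the number of monochromatic copies of $H$. The minimum of this number over all $\chi$ is the \emph{Ramsey multiplicity} $M(H,n)$, and the first $n$ at which it is positive is the \emph{Ramsey number} $r(H)$. For the cycle $C_k$ of odd length, the latter has been known since the 1970s.

\begin{theorem}[Faudree and Schelp \cite{FS}, Rosta \cite{Rosta}]
If $k\ge5$ is odd, then $r(C_k)=2k-1$.
\end{theorem}

Harary and Prins \cite{HP} asked for the \emph{threshold Ramsey multiplicity} $m(H)=M(H,r(H))$ of paths and cycles. For odd $k$, Rosta and Sur\'anyi \cite{RS} showed that $m(C_k)$ is at least exponential in $k$, and K\'arolyi and Rosta \cite{KR} raised the bound to $k^{ck}$ for some $c>0$. The next result is sharp up to an exponential factor.

\begin{theorem}[Conlon, Fox, Sudakov and Wei \cite{CFSW}]
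For some constant $c>0$, we have $m(C_k)\ge(ck)^k$ for all odd $k\ge3$.
\end{theorem}

The upper bounds come from two constructions. The coloring $\chi_0(a,b)$ consists of two disjoint red cliques of orders $a$ and $b$, with all edges between them blue. Turning one of these blue edges red gives $\chi_1(a,b)$. We call colorings \emph{equivalent} when they agree up to a permutation of the vertices and of the colors. In both constructions the blue graph is bipartite and every red cycle stays inside one of the two cliques. So for odd $k$ each has exactly $\bigl(\binom ak+\binom bk\bigr)(k-1)!/2$ monochromatic copies of $C_k$. The case $(a,b)=(k,k-1)$ suggested the following.

\begin{conjecture}[Conlon, Fox, Sudakov and Wei \cite{CFSW}]
If $k$ is odd and large enough, then $m(C_k)=(k-1)!/2$.
\end{conjecture}

This was recently settled in a stronger form.

\begin{theorem}[Huang, Lu, Yang and Chen \cite{HLYC}]\label{thm:main}
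For each integer $\ell\ge0$ there is $k_0(\ell)$ with the following property. Let $k\ge k_0(\ell)$ be odd, and put $N=2k-1+\ell$, $\alpha=\lceil N/2\rceil$ and $\beta=\lfloor N/2\rfloor$. Then
\[
M(C_k,N)=\left(\binom\alpha k+\binom\beta k\right)\frac{(k-1)!}{2},
\]
and the colorings attaining this minimum are exactly those equivalent to $\chi_0(\alpha,\beta)$ or $\chi_1(\alpha,\beta)$.
\end{theorem}

Most of the work in \cite{HLYC} concerns colorings that are far from $\chi_0(\alpha,\beta)$. There the regularity lemma produces a weighted cluster graph, and a case analysis selects a color and weights that overload no cluster. Closed walks in the cluster graph are then counted with the BEST theorem and lifted to cycles through regular pairs. The other colorings are treated by a separate cleaning argument.

We work with the coloring itself and prove the following dichotomy. Apart from Stirling's formula and the inequalities of Jensen, Markov, Chebyshev and Chernoff, the proof relies on no outside result.

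\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $k_1$ such that the following holds for all odd $k\ge k_1$ and all $N\ge2k-1$. If a red/blue edge-coloring of $K_N$ has fewer than $e^{k/5000}k!$ monochromatic copies of $C_k$, then its vertex set is the disjoint union of two cliques of the same color.
\end{theorem}

Theorem~\ref{thm:main} follows in a few lines, with $k_0(\ell)=\max\{k_1,10^5\ell\}$. None of the constants has been optimized.

We close the introduction with an outline. If one color contains a complete bipartite graph with both classes of size at least $3k/4$, the two cliques can be read off directly (Section~\ref{sec:bipartite}). Otherwise the denser color contains a well-connected non-bipartite graph, the \emph{core}, with average degree at least $k-2$ and at least $1.14k$ vertices (Section~\ref{sec:core}). The main observation (Section~\ref{sec:count}) is that deleting the vertices of short stationary random walks lowers the average degree by at most about $1$ per vertex. The loss is strictly smaller while the graph has linear minimum degree and is far from complete. At average degree $d$ there are about $d$ choices per vertex, so repeated deletion produces exponentially more than $k!$ systems of short disjoint paths. Each system is then joined up into a copy of $C_k$.

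Several ingredients come from earlier work. The two constructions in Section~\ref{sec:estimates} are versions of those in \cite{CFSW,HLYC}, and the final discussion of equality follows \cite{HLYC}. The choice of the core is in the spirit of Mader \cite{Mader}. Counting walks through the stationary distribution is the method of Alon, Hoory and Linial \cite{AHL}. Mubayi and Verstra\"ete \cite{MV} applied it to trees, and the same distribution appears on the cluster graph in \cite{HLYC}. Cuckler and Kahn \cite{CK} and Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO} counted Hamilton cycles under Dirac conditions by iterating short random walks. Here the average degree replaces the Dirac condition as the quantity to be maintained, with the help of a variant of de Caen's inequality \cite{deCaen}. For joining the paths we use a reservoir, as in R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and a simple form of the adjusters of Liu and Montgomery \cite{LM}.

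\section{Cycles from local defects}\label{sec:estimates}

From now on $k=2m+1$ is a sufficiently large odd integer. Asymptotic notation refers to $k\to\infty$ and is uniform in everything else, and $\log$ is the natural logarithm. We write $|G|$, $e(G)$, $d(G)$ and $\delta(G)$ for the order, number of edges, average degree and minimum degree of a graph $G$, and we put $(x)_j=x(x-1)\cdots(x-j+1)$. A coloring is \emph{rich} if it has at least $e^{k/5000}k!$ monochromatic copies of $C_k$.

\begin{lemma}\label{lem:defect}
Let $A$ and $B$ be disjoint sets of at least $3k/4$ vertices each. The coloring is rich if one of the following holds, possibly with the colors exchanged.
\begin{enumerate}
\item[\rm(i)] All edges between $A$ and $B$ are blue, and one of them lies in a blue cycle of length $3$ or $5$.
\item[\rm(ii)] $A$ and $B$ are red cliques, joined by two vertex-disjoint red paths of length at most two with no inner vertex in $A\cup B$.
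\end{enumerate}
\end{lemma}

\begin{proof}
In (i), let $C$ be the cycle, let $2r+1$ be its length, and let $ab$ be its edge with $a\in A$ and $b\in B$. Replace $ab$ by a path $ab_1a_1\cdots b_{m-r}a_{m-r}b$ with $a_i\in A\setminus V(C)$ and $b_i\in B\setminus V(C)$. In (ii), let the two paths have $t\in\{4,5,6\}$ vertices in total. Join their ends in $A$ through $m-2$ further vertices of $A$, and their ends in $B$ through $m+3-t$ further vertices of $B$.

In both cases we obtain a monochromatic $C_k$ from two ordered lists, and different lists give different cycles. Each list consists of between $m-3$ and $m-1$ distinct vertices, chosen freely among at least $\lceil3k/4\rceil-5$. By Stirling's formula, the number of cycles is at least
\[
\bigl((\lceil3k/4\rceil-5)_{m-3}\bigr)^2=(27/16)^{k/2}\,k!\,e^{O(\log k)}\ge e^{k/5000}k!.\qedhere
\]
\end{proof}

\section{Colorings with a large complete bipartite graph}\label{sec:bipartite}

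A \emph{large biclique} is a monochromatic complete bipartite graph with at least $3k/4$ vertices in each class. One such subgraph already determines the structure of the coloring.

\begin{prop}\label{prop:biclique}
If a coloring of $K_N$ contains a large biclique and is not rich, then its vertex set is the disjoint union of two cliques of the same color.
\end{prop}

\begin{proof}
Let the biclique be blue, with classes $A$ and $B$. By Lemma~\ref{lem:defect}(i), no vertex has blue neighbors in both $A$ and $B$. Let $A^*$ be the set of vertices with at least two blue neighbors in $B$, and $B^*$ the set of vertices with at least two blue neighbors in $A$. Then $A\subseteq A^*$, $B\subseteq B^*$ and $A^*\cap B^*=\emptyset$.

Suppose that $uu'$ is a blue edge in $A^*$. Choose distinct $b,b'\in B$ with $ub$ and $u'b'$ blue, and any $a\in A\setminus\{u,u'\}$. The blue $5$-cycle $ubab'u'$ contradicts Lemma~\ref{lem:defect}(i). Hence $A^*$ is a red clique, and likewise $B^*$.

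A vertex outside $A^*\cup B^*$ is joined in red to all but at most one vertex of each of $A$ and $B$. Two such vertices would give the two paths of Lemma~\ref{lem:defect}(ii), so there is at most one. If there is none, we are done. Otherwise call it $z$, and suppose that it has blue neighbors $u\in A^*$ and $v\in B^*$. Take a blue neighbor $b\in B\setminus\{v\}$ of $u$ and a blue neighbor $a\in A\setminus\{u\}$ of $v$. The blue $5$-cycle $zubav$ again contradicts Lemma~\ref{lem:defect}(i). So $z$ can be added to one of the red cliques $A^*$ and $B^*$.
\end{proof}

\section{A core in the denser color}\label{sec:core}

We turn to colorings with no large biclique.

\begin{definition}[Core]
A graph $H$ is a \emph{core} if
\[
1.14k\le|H|\le2k,\qquad \delta(H)\ge0.4k,\qquad d(H)\ge k-2,
\]
and $H-T$ is connected and non-bipartite for every set $T$ of at most $k^{0.9}$ vertices.
\end{definition}

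\begin{lemma}\label{lem:core}
Let $N\ge2k-1$. If a coloring of $K_N$ contains no large biclique and is not rich, then it contains a monochromatic core.
\end{lemma}

\begin{proof}
Keep any $2k-1$ vertices. We may assume that their red graph has at least $(2k-1)(k-1)/2$ edges. Let $H$ be an induced subgraph of this red graph that maximizes $e(H)-0.4k|H|$, and put $n=|H|\le2k$. Comparison with the whole graph gives
\begin{equation}\label{eq:edges}
e(H)\ge0.4kn+0.2k^2-2k.
\end{equation}
Since $e(H)\le n^2/2$, we get $(n-0.4k)^2\ge0.56k^2-4k$, and so $n\ge1.14k$. Also $d(H)\ge0.8k+(0.4k^2-4k)/n\ge k-2$. By maximality, every $A\subseteq V(H)$ meets at least $0.4k|A|$ edges of $H$. In particular, $\delta(H)\ge0.4k$.

Let $|T|\le k^{0.9}$. Suppose that $V(H-T)$ splits into nonempty sets $A$ and $B$ with no red edge between them. At most $|A|^2/2+|A||T|$ edges of $H$ meet $A$, so $|A|\ge0.8k-2|T|\ge3k/4$. The same holds for $B$. This gives a large blue biclique, a contradiction.

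Suppose next that $H-T$ is bipartite, with classes $A$ and $B$ of sizes $ak$ and $bk$. Then $e(H)\le abk^2+2k|T|$, so \eqref{eq:edges} gives $ab\ge0.4(a+b)+0.2-o(1)$. Equivalently,
\[
(a-b)^2+(2-a-b)(a+b+0.4)\le o(1).
\]
As $a+b\le2$, both $a$ and $b$ are $1+o(1)$. The sets $A$ and $B$ are blue cliques, so by Lemma~\ref{lem:defect}(ii) no two blue edges between them are disjoint. Hence one vertex covers all of these edges. Deleting it leaves a large red biclique, again a contradiction.
\end{proof}

\section{Cycles in a core}\label{sec:count}

\subsection{Counting systems of short paths}

Put $L=\lfloor k^{1/5}\rfloor$ and $h=L^2$. A \emph{$q$-system} is an ordered list of $q$ vertex-disjoint oriented paths with $L$ vertices each. Thus an $L$-system covers $h$ vertices.

The first lemma bounds the mean degree seen by a stationary random walk. Without the term involving $\delta$ it is a slightly weaker form of de Caen's inequality \cite{deCaen}. Other refinements involving the minimum degree can be found in \cite{Das}.

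\begin{lemma}\label{lem:degrees}
Let $G$ have $n$ vertices, average degree $d>0$ and minimum degree $\delta$, and put $D=\sum_v\deg(v)^2/(nd)$. Then
\[
2D-d\le n-\frac{\delta(n-d)}{2n}.
\]
\end{lemma}

\begin{proof}
For any vertices $u$ and $v$, the number $|\deg(u)-\deg(v)|$ is at most $n-\delta$, and also at most the size of the symmetric difference $N(u)\triangle N(v)$ of their neighborhoods. A vertex $z$ lies in this symmetric difference for exactly $2\deg(z)(n-\deg(z))$ ordered pairs $(u,v)$. Summing over ordered pairs, we obtain
\[
2n^2d(D-d)=\sum_{u,v}(\deg(u)-\deg(v))^2\le(n-\delta)\sum_{u,v}|N(u)\triangle N(v)|=2nd(n-\delta)(n-D).
\]
So $n(D-d)\le(n-\delta)(n-D)$, which rearranges to $(2n-\delta)(n+d-2D)\ge\delta(n-d)$. The lemma follows.
\end{proof}

The next lemma is one round of the deletion process.

\begin{lemma}\label{lem:round}
Let $G$ have $n\le2k$ vertices, average degree $d\ge k/10^4$ and minimum degree $\delta$. Then $G$ has at least $((1-o(1))d)^h$ $L$-systems $S$ such that
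\begin{equation}\label{eq:round}
d\bigl(G-V(S)\bigr)\ge d-h+h\left(\frac{\delta(n-d)}{8k^2}-o(1)\right).
\end{equation}
\end{lemma}

\begin{proof}
Run $L$ independent simple random walks with $L$ vertices each, started from the stationary distribution $\pi(v)=\deg(v)/(nd)$. The vertex $v$ in each of the $h$ positions has distribution $\pi$. Therefore, with $D$ as in Lemma~\ref{lem:degrees},
\[
\E\deg(v)=D,\qquad \E\frac1{\deg(v)}\le\frac1d,\qquad \E\log\deg(v)\ge\log d,
\]
where the third statement follows from the second by Jensen's inequality.

Reveal the $h$ positions in order. The first vertex of a walk repeats an earlier vertex with probability at most $h\max_v\pi(v)\le h/d$. Given the past, a vertex with predecessor $u$ does so with probability at most $h/\deg(u)$, and this has mean at most $h/d$. Hence the walks form an $L$-system with probability at least $1-h^2/d=1-o(1)$.

Consider the sums $\sum\log\deg(v)$ and $\sum\deg(v)/k$ over all $h$ positions. Each is a sum of $L$ independent terms in $[0,L\log(2k)]$, one for each walk. With $\varepsilon=k^{-1/20}$, each variance is thus at most $L^3\log^2(2k)=o(\varepsilon^2h^2)$. By Chebyshev's inequality, with probability at least $1/2$ the outcome is an $L$-system $S$ satisfying
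\begin{equation}\label{eq:good}
\sum_{v\in V(S)}\log\deg(v)\ge h(\log d-\varepsilon)
\quad\text{and}\quad
\sum_{v\in V(S)}\deg(v)\le h(D+\varepsilon k).
\end{equation}

A given walk $v_1\cdots v_L$ has probability
\[
\frac{\deg(v_1)\deg(v_L)}{nd}\prod_{i=1}^L\frac1{\deg(v_i)}\le2\cdot10^4\prod_{i=1}^L\frac1{\deg(v_i)}.
\]
So each system satisfying \eqref{eq:good} has probability at most $(2\cdot10^4)^L(e^\varepsilon/d)^h$. Since $L=o(h)$, there are at least $((1-o(1))d)^h$ such systems. For each of them,
\[
d\bigl(G-V(S)\bigr)\ge\frac{nd-2h(D+\varepsilon k)}{n-h}=d-h\,\frac{2D-d+2\varepsilon k}{n-h}.
\]
Lemma~\ref{lem:degrees} and $k/10^4\le n\le2k$ now give \eqref{eq:round}.
\end{proof}

Repeating this step yields the exponential gain over $k!$.

\begin{lemma}\label{lem:systems}
Let $G$ be obtained from a core by deleting at most $5k/\log k$ vertices, and let $s$ be a multiple of $h$ with $k-k^{0.9}\le s\le k$. Then $G$ has at least $e^{k/4000}k!$ $(s/L)$-systems.
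\end{lemma}

\begin{proof}
We have $|G|\ge1.13k$, $\delta(G)\ge0.39k$ and $d(G)\ge k-o(k)$. Perform $s/h$ rounds, in each of which we choose one of the $L$-systems given by Lemma~\ref{lem:round} in the current graph and delete its vertices. For $i=0,h,2h,\ldots$, let $G_i$ be the graph left after $i$ vertices have been deleted, and write
\[
d(G_i)=k-i+x_i.
\]
Then $x_0\ge-o(k)$. Whatever systems are chosen, \eqref{eq:round} gives $x_{i+h}\ge x_i-o(h)$, so $x_i$ drops by only $o(k)$ over any number of rounds. Moreover, if $i\le0.1k$ and $x_i\le0.03k$, then
\[
\delta(G_i)\ge0.29k\quad\text{and}\quad |G_i|-d(G_i)=|G|-k-x_i\ge0.1k,
\]
and \eqref{eq:round} gives $x_{i+h}\ge x_i+h/280$. Thus either some $x_i$ with $i\le0.1k$ exceeds $0.03k$, or the rounds with $i\le0.1k$ raise $x_i$ by at least $k/2800$ in total. In both cases
\[
x_i\ge-o(k)\ \text{ for } i\le0.1k,\qquad x_i\ge k/3000\ \text{ for } i>0.1k.
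\]
These bounds use only the rounds before $G_i$, and they imply $d(G_i)\ge k/10^4$. By induction, Lemma~\ref{lem:round} is therefore applicable in every round.

It follows that $d(G_i)\ge(1-o(1))(k-i)$ for $i\le0.1k$, and $d(G_i)\ge(1+1/3000)(k-i)$ in the later rounds, which delete $0.9k-o(k)$ vertices. Also
\[
\prod_{i=0,h,\ldots,s-h}(k-i)^h\ge(k)_s=e^{-o(k)}k!.
\]
Concatenating the chosen $L$-systems gives an $(s/L)$-system, and different choices give different systems. Their number is at least $e^{-o(k)}(1+1/3000)^{0.9k}k!\ge e^{k/4000}k!$.
\end{proof}

\subsection{Joining the paths}

Let $H$ be a core and let $|T|\le k^{0.9}$. Then $H-T$ is connected, has at most $2k$ vertices, and has minimum degree greater than $k/3$. On a shortest path of length $15$, every third vertex would give six disjoint neighborhoods, which is impossible. Hence
\begin{equation}\label{eq:short}
H-T\text{ has diameter at most }14\text{ and an odd cycle of length at most }29.
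\end{equation}
For the second statement, note that in a connected non-bipartite graph some edge has both ends at the same distance from a fixed vertex.

We first build a small piece of adjustable length.

\begin{lemma}\label{lem:adjuster}
Let $H$ be a core and let $0\le w\le k^{0.85}$ be an integer. There are a set $U$ of at most $42w+1$ vertices, vertices $x,y\in U$ and an integer $a$ such that $H[U]$ contains an $x$--$y$ path with $j$ vertices for every integer $j\in[a,a+w]$.
\end{lemma}

\begin{proof}
For $w=0$ take $U=\{x\}$, $y=x$ and $a=1$. To pass from $w$ to $w+1$, use \eqref{eq:short} to find a cycle $C$ of length $2r+1\le29$ in $H-U$. Take a shortest path $P$ from $y$ to $C$ in $H-(U\setminus\{y\})$; it has at most $13$ inner vertices. Some vertex $y'$ of $C$ is joined to the end of $P$ by arcs of $C$ of lengths $r$ and $r+1$. Add the vertices of $P$ and $C$ to $U$, and replace $y$ by $y'$. Extending the old paths along $P$ and either arc gives $w+2$ consecutive lengths.
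\end{proof}

Next we set aside vertices for the connections.

\begin{lemma}\label{lem:reservoir}
Every core $H$ has a set $R$ of at most $4k/\log k$ vertices with the following property. For any distinct $u,v\in V(H)$ and any set $T$ of at most $k^{0.88}$ vertices, $H$ has a $u$--$v$ path with at most $13$ inner vertices, all of them in $R\setminus T$.
\end{lemma}

\begin{proof}
Only non-adjacent pairs $u,v$ need attention. For each such pair, use \eqref{eq:short} to choose greedily at least $k^{0.9}/13$ internally disjoint $u$--$v$ paths with at most $13$ inner vertices each. Put every vertex into $R$ independently with probability $1/\log k$. The number of chosen $u$--$v$ paths with all inner vertices in $R$ is a sum of independent indicators with mean $\mu\ge k^{0.9}/(13\log^{13}k)\ge8k^{0.88}$. By Chernoff's inequality, it is at most $\mu/2$ with probability at most $e^{-\mu/8}=o(k^{-2})$. By Markov's inequality, $|R|\le4k/\log k$ with probability at least $1/2$. So some $R$ of this size contains the inner vertices of more than $k^{0.88}$ chosen paths for every pair, and $T$ cannot meet the interiors of all of them.
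\end{proof}

\subsection{The bound for a core}

\begin{prop}\label{prop:core}
Every core $H$ contains at least $e^{k/5000}k!$ copies of $C_k$.
\end{prop}

\begin{proof}
Take $U,x,y,a$ from Lemma~\ref{lem:adjuster} with $w=\lfloor k^{0.85}\rfloor$, and take $R$ from Lemma~\ref{lem:reservoir}. Let $s$ be the least multiple of $h$ with $s\ge k-a-w$, and put $q=s/L$. Since $a\le|U|=O(k^{0.85})$ and $h\le w$, we have $k-k^{0.9}\le s\le k$ and $q=O(k^{0.8})$. By Lemma~\ref{lem:systems}, the graph $H-(U\cup R)$ has at least $e^{k/4000}k!$ $q$-systems.

Let $(P_1,\ldots,P_q)$ be one of them. Join $y$ to the start of $P_1$, the end of each $P_i$ with $i<q$ to the start of $P_{i+1}$, and the end of $P_q$ to $x$. We do this one connection at a time by Lemma~\ref{lem:reservoir}, letting $T$ consist of $U$ and the inner vertices of the earlier connections, so that $|T|=O(k^{0.85})$. The result is a $y$--$x$ path with $s+b$ inner vertices, none of them in $U$, where $0\le b\le13(q+1)$. By the choice of $s$,
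\[
a\le a+w-h-13(q+1)\le k-s-b\le a+w.
\]
Hence $H[U]$ contains an $x$--$y$ path with exactly $k-s-b$ vertices. It completes a copy of $C_k$ containing $P_1,\ldots,P_q$.

A copy of $C_k$ contains $2k$ oriented paths with $L$ vertices, so it arises from at most $(2k)^q=e^{o(k)}$ systems. The number of copies is therefore at least $e^{k/4000-o(k)}k!\ge e^{k/5000}k!$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:dichotomy}]
The coloring is not rich, so by Proposition~\ref{prop:core} it has no monochromatic core. By Lemma~\ref{lem:core} it contains a large biclique, and Proposition~\ref{prop:biclique} gives the two cliques.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Let $k\ge k_1$ be odd and let $0\le\ell\le\theta k$, where $\theta=10^{-5}$. Put $F=\bigl(\binom\alpha k+\binom\beta k\bigr)(k-1)!/2$. We saw in the introduction that $\chi_0(\alpha,\beta)$ and $\chi_1(\alpha,\beta)$ have exactly $F$ monochromatic copies of $C_k$. It remains to show that every coloring $\chi$ of $K_N$ with $\Nmono(C_k,\chi)\le F$ is equivalent to one of them.

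Since $\beta\le\alpha\le k+\ell$, the binomial theorem gives
\[
\frac F{k!}\le\binom{k+\ell}{\ell}\le\theta^{-\ell}(1+\theta)^{k+\ell}\le e^{\theta k(\log(1/\theta)+1+\theta)}<e^{k/5000}.
\]
So $\chi$ is not rich. By Theorem~\ref{thm:dichotomy}, its vertex set splits into two cliques of one color, say red, of orders $p\ge q$. These cliques contain $\bigl(\binom pk+\binom qk\bigr)(k-1)!/2$ red copies of $C_k$. If $p\ge q+2$, then $p>k$, and replacing $(p,q)$ by $(p-1,q+1)$ lowers $\binom pk+\binom qk$ by $\binom{p-1}{k-1}-\binom q{k-1}>0$. Thus $(\alpha,\beta)$ is the unique minimizer of this sum. Consequently $(p,q)=(\alpha,\beta)$, and every monochromatic $C_k$ lies inside one of the two cliques.

Both cliques have at least $k-1$ vertices. Two disjoint red edges between them would make $\chi$ rich by Lemma~\ref{lem:defect}(ii). Two red edges between them with a common end, together with a path on $k-1$ vertices joining their other ends inside the opposite clique, would form a red $C_k$ meeting both cliques. Hence at most one edge between the cliques is red, and $\chi$ is equivalent to $\chi_0(\alpha,\beta)$ or $\chi_1(\alpha,\beta)$.
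\end{proof}

\end{document}
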